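\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\bG}{\overline{\Gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
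\DeclareMathOperator{\tr}{tr}

\title{Finite groups acting on smooth quintic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computer-free classification of the finite groups acting faithfully on smooth quintic threefolds. They are the subgroups of $23$ explicit groups: the $22$ groups of Oguiso and Yu, and one group of order $300$ which is missing from their theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are complex.

The main theorem of Oguiso and Yu \cite[Theorem~2.2]{OY19} states that a finite group acts faithfully on a smooth quintic threefold if and only if it embeds into one of $22$ explicit groups. Our purpose is to give a short proof of the classification which can be checked by hand. The proof also corrects it. \emph{The statement with $22$ groups is false}: it fails for exactly two groups, of orders $150$ and $300$. It becomes true when the second of them is added to the list, and this is what we prove (Theorem~\ref{thm:main}).

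Let $X\subset\P^4$ be a smooth quintic threefold with equation $F=0$. The group $\Aut(X)$ is finite and consists of projective transformations \cite{MM63}. So every subgroup $G$ of $\Aut(X)$ has the form $\Gamma/\mu_5$, where $\Gamma\subset\GL(5,\C)$ is a finite group preserving $F$. The method of \cite{OY19} is to bound the Sylow subgroups of $G$, to decide when $G$ lifts to $\GL(5,\C)$, and to sift the groups of order at most $2000$ with GAP. More than eighty surviving groups are then excluded one at a time.

We do not enumerate abstract groups, and we do not lift $G$. We study the representation of $\Gamma$ on $\C^5$, using the following consequence of smoothness. If $\chi$ is a linear character of a subgroup of $\Gamma$, and $m(\chi)$ is its multiplicity in $\C^5$, then
\begin{equation}\label{eq:intro}
m(\chi)\le m(\chi^{-4}).
\end{equation}
There are three cases, according to the largest dimension $d$ of an irreducible constituent.

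(i) $d=1$. The group is abelian, and we follow its characters under $\chi\mapsto\chi^{-4}$ (Section~\ref{s:abelian}).

(ii) $d=2$. Either a normal subgroup of odd order provides coordinates in which $\Gamma$ is monomial, or $\Gamma$ is controlled by a linear system of binary quartics (Section~\ref{s:two}).

(iii) $d\ge3$. We look at the Fitting subgroup of the group induced on the large constituent (Section~\ref{s:large}). The missing groups appear here, in the normalizer of the Heisenberg group.

Besides \cite{MM63}, we use Bertini's theorem, the finite subgroups of $\PGL(2,\C)$, and textbook group theory as in \cite{As00}. The classical list of quasisimple linear groups of degree at most $5$ (Theorem~\ref{thm:BB}) is used once. It is not needed for solvable groups, which account for most of the work in \cite{OY19}. We do not treat the Gorenstein actions studied in the last section of that paper.

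Several ingredients come from earlier work. The first $22$ groups and, up to coefficients, their invariant quintics are those of \cite{OY19}. Inequality \eqref{eq:intro} is an equivariant form of the singularity criterion \cite[Lemma~3.2]{OY19}. Following the monomials $x_i^4x_j$ is the method of Gonz\'alez-Aguilera and Liendo \cite{GL13} for cyclic groups and of Zheng \cite{Zh22} for abelian groups; the resulting chains and loops go back at least to \cite{KS92}. Yang, Yu and Zhu \cite{YYZ24} bound automorphism groups of hypersurfaces through the structure of the linear action. Zhu \cite{Zhu26} classifies the groups acting on smooth quartic threefolds in that way, with computer verifications, and also replaces $F$ by an invariant sum of forms in fewer variables.

Quintics with the additional group of order $300$ occur in the physics literature. Candelas and Mishra \cite[Table~1]{CM18}, continuing work of Witten and of Goodman and Witten, list a pencil of $C_5^2$-quotients of quintics with residual symmetry $C_3\rtimes C_4$, and check its smoothness numerically. We have not seen the conflict with \cite{OY19} pointed out. We prove smoothness by reduction modulo $2$, using the classical fact that the Fermat quintic is a Hermitian variety over $\F_{16}$ \cite{Se65}. The faulty step of \cite{OY19} is located in Remark~\ref{rmk:error}.

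\medskip
\noindent{\bf Notations and conventions.}
We put $\xi_k=e^{2\pi\sqrt{-1}/k}$. The group of $k$-th roots of unity is $\mu_k$, often viewed as a group of scalar matrices. The symbols $C_n$, $D_{2n}$, $Q_8$, $S_n$, $A_n$ denote cyclic, dihedral, quaternion, symmetric and alternating groups; $C_2^2$ counts as dihedral. The derived subgroup of $\Gamma$ is $\Gamma'$, and $V^A$ is the subspace of $V$ fixed by $A$. A form $F$ on $V$ is \emph{smooth} if its differential $dF_v$ is nonzero for all $v\ne0$, and $\Aut(F)=\{g\in\GL(V)\mid F\circ g=F\}$. Statement numbers in \cite{OY19} refer to the arXiv version dated May 4, 2015.

\section{The 23 groups and the main theorem}\label{s:examples}

Consider the \emph{loops} and \emph{chains}
\begin{align*}
K_l&=x_1^4x_2+\dots+x_{l-1}^4x_l+x_l^4x_1 &&(l\ge1,\ K_1=x_1^5),\\
T_l&=x_1^4x_2+\dots+x_{l-1}^4x_l+x_l^5 &&(l\ge2).
\end{align*}
A \emph{standard form} is a sum of loops and chains in disjoint sets of variables. For a standard form $S$, let $\Mon(S)$ be the group of monomial matrices preserving $S$. We have $\Mon(T_l)\cong C_{5\cdot4^{l-1}}$ and $\Mon(K_l)\cong C_{d_l}\rtimes C_l$, where
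\[
d_l=|(-4)^l-1|=5,\ 15,\ 65,\ 255,\ 1025\qquad(l=1,\dots,5).
\]
In general $\Mon(S)$ is generated by the groups of the summands and the permutations of equal summands.

\begin{example}\label{ex:main}
The numbering of (1)--(22) agrees with \cite[Example~2.1]{OY19}. The assertions about invariance and smoothness are proved in Section~\ref{s:exist}.

\smallskip
(1)--(16) There are sixteen standard forms $S$ in five variables. Put $G_k=\Mon(S)/\mu_5$.
\[
\begin{array}{r|l|l|r}
k&S&G_k&|G_k|\\ \hline
1&K_1+K_1+K_1+K_1+K_1&C_5^4\rtimes S_5&75000\\
2&T_2+K_1+K_1+K_1&C_4\times(C_5\wr S_3)&3000\\
3&T_2+T_2+K_1&C_{20}\wr C_2&800\\
4&T_3+K_1+K_1&C_{16}\times(C_5\wr C_2)&800\\
5&K_2+K_1+K_1+K_1&S_3\times(C_5\wr S_3)&4500\\
6&T_3+T_2&C_5\times C_{16}\times C_4&320\\
7&T_4+K_1&C_5\times C_{64}&320\\
8&T_2+K_2+K_1&C_5^2\times C_4\times S_3&600\\
9&K_3+K_1+K_1&(C_5\wr C_2)\times(C_{13}\rtimes C_3)&1950\\
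10&T_3+K_2&C_5\times C_{16}\times S_3&480\\
11&T_5&C_{256}&256\\
12&T_2+K_3&C_{20}\times(C_{13}\rtimes C_3)&780\\
13&K_4+K_1&C_5\times(C_{51}\rtimes C_4)&1020\\
14&K_2+K_2+K_1&(C_5\times S_3)\wr C_2&1800\\
15&K_5&C_{205}\rtimes C_5&1025\\
16&K_3+K_2&C_5\times S_3\times(C_{13}\rtimes C_3)&1170
\end{array}
\]

(17), (18) Let $\Omega\cong S_4$ be the subgroup of $\PGL(2,\C)$ preserving the octahedron with vertices $0,\infty,\pm1,\pm\xi_4$. Define two groups of order $96$ by
\begin{align*}
R_+&=\{g\in\GL(2,\C)\mid [g]\in\Omega,\ \det(g)^2=1\},\\
R_-&=\{g\in\GL(2,\C)\mid [g]\in\Omega,\ \det(g)^2=\sgn[g]\}.
\end{align*}
They are the groups generated by the upper left $2\times2$ blocks of the matrices in Examples (17) and (18) of \cite{OY19}. Put $G_{17}=C_5\times R_+$ and $G_{18}=R_-$. With $q_\pm=y_1^4+y_2^4\pm2\sqrt{-3}\,y_1^2y_2^2$ and a small $c\ne0$, the invariant quintics are
\begin{align*}
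F_{17}&=u_1q_+-u_2q_-+u_1^4u_2+u_2^4u_1+u_3^5,\\
F_{18}&=u_1q_++u_2q_-+u_1^4u_2+u_2^4u_1+u_3^5+c\,u_1^2u_2^2u_3.
\end{align*}

(19), (20) Put $G_{19}=C_5\times(C_3\rtimes Q_8)$, where $Q_8$ acts nontrivially, and $G_{20}=C_5\times D_{24}$. Both have order $120$. The quintics are
\[
a(x_1^4x_2+x_2^4x_1)+b(x_3^4x_2+x_4^4x_1)+c\,x_3x_4(x_2^3\pm x_1^3)+x_5^5
\]
with general $a,b,c$, where the sign is $-$ for $G_{19}$ and $+$ for $G_{20}$.

\smallskip
(21) Put $G_{21}=C_5\times S_5$. It acts on $\{x_1^5+\dots+x_6^5=x_1+\dots+x_5=0\}\subset\P^5$.

\smallskip
(22) Put $G_{22}=C_{32}\times C_2$. The quintic is a general linear combination of
\[
x_1^4x_2,\quad x_2^4x_3,\quad x_3^4x_4,\quad x_4^5,\quad x_5^4x_3,\quad x_2^2x_4x_5^2.
\]

(23) Let $D\cong C_3\rtimes C_4$ be the normalizer of a Sylow $3$-subgroup of $\SL(2,5)$. Put $G_{23}=\F_5^2\rtimes D$, a group of order $300$. Index the coordinates by $\F_5$. The quintic is
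\[
F_{23}=F_0+F_0\circ\gamma+F_0\circ\gamma^2,\quad\text{where}\quad
F_0=\sum_{k\in\F_5}x_k^5,\quad
\gamma=-\frac1{\sqrt5}\Bigl(\xi_5^{\,j^2-jk+k^2}\Bigr)_{j,k\in\F_5}.
\]
\end{example}

\begin{theorem}\label{thm:main}
A finite group acts faithfully on some smooth quintic threefold if and only if it embeds into one of $G_1,\dots,G_{23}$.

Up to isomorphism, exactly two of these finite groups embed into none of $G_1,\dots,G_{22}$, namely $G_{23}$ and its subgroup $\F_5^2\rtimes C_6$ of index two.
\end{theorem}

The proof is completed in Section~\ref{s:proof}.

\section{Smoothness and weights}\label{s:weights}

Let $F$ be a smooth quintic form on a vector space $V$ of dimension $n\le5$, and let $A\subset\Aut(F)$ be a finite group. For a character $\chi\colon A\to\C^*$ put
\[
V_\chi=\{v\in V\mid av=\chi(a)v\text{ for all }a\in A\},\qquad m(\chi)=\dim V_\chi.
\]
We call $\chi$ a \emph{weight} of $A$ if $m(\chi)>0$.

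\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item For $v\in V_\chi$, the linear form $dF_v$ vanishes on the $A$-stable complement of $V_{\chi^{-4}}$. We have $m(\chi)\le m(\chi^{-4})$, and $F|_{V^A}$ is smooth.
\item If an element of $A$ has an eigenvalue $\lambda$ of multiplicity greater than $n/2$, then $\lambda^5=1$.
\item If $A$ is abelian of odd order, then $\chi\mapsto\chi^{-4}$ permutes the weights and preserves multiplicities. The order of a weight in a cycle of length $l$ divides $d_l$. In particular, $\det(g)^5=1$ for every $g\in\Aut(F)$ of odd order, and $\Aut(F)$ has no element of order $7$ or $11$.
\item $F$ does not vanish identically on a subspace $W$ of dimension greater than $n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map of vector spaces which is given by quartic forms and vanishes only at $0$ has a target of dimension at least that of its source.

(1) From $dF_{av}(aw)=dF_v(w)$ we get $dF_v(aw)=\chi(a)^{-4}dF_v(w)$, which is the first assertion. Hence the map $V_\chi\to(V_{\chi^{-4}})^*$, $v\mapsto dF_v$, vanishes only at $0$. This gives the inequality and, for $\chi=1$, the smoothness.

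(2) Otherwise $\lambda^{-4}$ is a second eigenvalue of multiplicity greater than $n/2$.

(3) The map $\chi\mapsto\chi^{-4}$ is a bijection of the character group. By (1), $m$ is constant on its cycles. The determinant is the product of the weights, so it equals its own $(-4)$-th power.

(4) Otherwise $v\mapsto dF_v$ maps $W$ to $(V/W)^*$, which has smaller dimension.
\end{proof}

By (1), the lemma applies again to $F|_{V^A}$ and any subgroup of $\Aut(F)$ preserving $V^A$. We use (2) mostly in the following form: \emph{the eigenvalue $-1$ occurs at most twice if $n=5$, and at most once if $n\le3$.}

\begin{definition}
A finite group $\Delta$ with $\mu_5\subset\Delta\subset\GL(W)$ is \emph{standard} if, for some standard form $S$ in $\dim W$ variables, there is an injective homomorphism $\Delta\to\Mon(S)$ which is the identity on $\mu_5$.
\end{definition}

If $\Delta$ preserves a decomposition $W=W_1\oplus W_2$ and induces standard groups on both summands, then $\Delta$ is standard: add the two forms. If $\Delta$ is standard and $\dim W=5$, then $\Delta/\mu_5$ embeds into one of $G_1,\dots,G_{16}$.

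We also note that a form $\sum_i c_ix_i^4x_{j(i)}$ with all $c_i\ne0$ can be brought to $\sum_i x_i^4x_{j(i)}$ by rescaling the coordinates. Indeed, its matrix of exponents is diagonally dominant, hence invertible.

\begin{lemma}\label{lem:loops}
Let $\mu_5\subset\Delta\subset\Aut(F)$ be finite and let $A$ be normal in $\Delta$. Let $W=V_{\chi_1}\oplus\dots\oplus V_{\chi_d}$ be $\Delta$-stable, where the $\chi_i$ are weights of $A$ of multiplicity one which are permuted by $\chi\mapsto\chi^{-4}$. Then $\Delta$ induces a standard group on $W$.
\end{lemma}

\begin{proof}
The group $\Delta$ is monomial in a basis $e_i\in V_{\chi_i}$ of $W$. Write $\chi_i^{-4}=\chi_{j(i)}$. The monomial $x_i^4x_k$ occurs in $F|_W$ if and only if $dF_{e_i}(e_k)\ne0$, and by Lemma~\ref{lem:weights}(1) this happens exactly for $k=j(i)$. Monomial matrices preserve the set of monomials of the shape $x_i^4x_k$ up to scalars. So the sum of these terms of $F|_W$ is $\Delta$-invariant. After rescaling, it is a sum of loops.
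\end{proof}

The last two lemmas of this section concern involutions.

\begin{lemma}\label{lem:signs}
Let $E\subset\GL(W)$ be an elementary abelian $2$-group with $W^E=0$, in which no element has the eigenvalue $-1$ more than twice. Then $\dim W\le3$ and $|E|\le4$. If $\dim W=3$, then in a suitable basis $E$ consists of all matrices $\diag(\pm1,\pm1,\pm1)$ of determinant $1$.
\end{lemma}

\begin{proof}
The average over $E$ of the multiplicity of $-1$ is $\frac12\dim W$. It is less than $2$, since the identity contributes $0$. Thus $\dim W\le3$. If $\dim W=3$, then $-1\notin E$, so $|E|\le4$. The average $3/2$ then forces $E$ to have three elements in which $-1$ occurs twice.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $n=5$, let $\Gamma\subset\Aut(F)$ be finite, and let $J$ be a normal subgroup with $\dim V^J\ge4$. Suppose that an involution $z\in\Gamma$ has the eigenvalue $-1$ twice on $V^J$. Then $J$ is central and has order $1$ or $5$.
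\end{lemma}

\begin{proof}
Let $J\neq1$. Then $V$ is the sum of $V^J$ and a $\Gamma$-stable line, on which $J$ acts by a faithful character $\kappa$. So $J$ is central. Since $\kappa^{-4}\in\{\kappa,1\}$, the order of $J$ is $5$, $2$ or $4$. If $J$ contained an involution $s$, then $z$ or $zs$ would have the eigenvalue $-1$ three times.
\end{proof}

\section{Abelian groups}\label{s:abelian}

{\it In this section, $F$ is a smooth quintic form on $V$, $n=\dim V\le5$, and $A$ is a finite abelian group with $\mu_5\subset A\subset\Aut(F)$.}

Write $A=P\times B$, where $P$ is a $2$-group and $|B|$ is odd. Put $r=\dim V^P$, and let $V_P$ be the $A$-stable complement of $V^P$. Lemma~\ref{lem:weights} gives three facts.

\begin{itemize}
\item[(a)] The weights of $B$ on $V$ and on $V^P$, counted with multiplicity, split into cycles of $\chi\mapsto\chi^{-4}$. Hence so do those on $V_P$.
\item[(b)] Every weight of $B$ occurs in $V^P$; in particular $r\ge1$. Indeed, if $\chi$ is a weight of $A$, then so is $\chi^{(-4)^k}$, and for suitable $k$ this is trivial on $P$ and equal to $\chi$ on $B$.
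\item[(c)] The exponent of $P$ divides $4^{n-r}$. Indeed, for a weight $\chi$ of $P$, the nontrivial terms of $\chi,\chi^{-4},\chi^{16},\dots$ are distinct weights on $V_P$.
\end{itemize}

\begin{lemma}\label{lem:small}
The group $A$ is standard if $r\ge n-1$, and also if $n\le3$. If $n=2$, then every finite group $\Delta$ with $\mu_5\subset\Delta\subset\Aut(F)$ is standard.
\end{lemma}

\begin{proof}
Diagonalize $A$. Each cycle of weights on $V^P$ gives an $A$-invariant loop in the corresponding coordinates. This settles the case $r=n$. Let $r=n-1$, and let $\chi$ be the weight of $A$ on the line $V_P$, with coordinate $x_n$. By (a) and (c), $\chi^5$ is trivial on $B$ and $\chi^4$ is trivial on $P$. So the weight $\chi^{-4}$ has order dividing $5$ and gives a loop $x_i^5$. Replace this loop by the invariant chain $x_n^4x_i+x_i^5$.

For $n\le3$ only the case $n=3$, $r=1$ remains. Then $B=\mu_5$ by (b). The group $P$ is diagonal on the plane $V_P$ and does not contain $-1_{V_P}$, so it is cyclic. By (c), $A$ embeds into $\mu_5\times C_{16}=\Mon(T_3)$.

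Finally, let $n=2$ and let $\Delta$ be nonabelian. The group $\Delta'\subset\SL(V)$ does not contain $-1$. So it has odd order and is cyclic, with two distinct weights. Apply Lemmas~\ref{lem:weights}(3) and~\ref{lem:loops}.
\end{proof}

\begin{lemma}\label{lem:three}
If $n=5$, $r\ge3$ and $A$ has an element $g$ of order $3$, then $P$ is cyclic.
\end{lemma}

\begin{proof}
Otherwise $\dim V_P=2$, and in an eigenbasis of $A$ the group $P$ contains $s_1=\diag(-1,1,1,1,1)$ and $s_2=\diag(1,-1,1,1,1)$. By Lemma~\ref{lem:weights}(3), $g$ has determinant $1$ on $V$, $V^{s_1}$ and $V^{s_2}$. Hence $g$ is trivial on $V_P$, and its eigenvalues on $V^P$ are $1,\xi_3,\xi_3^2$. Now $s_1s_2$ has the eigenvalue $-1$ twice on the three-dimensional space $V^g$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:abelian}
If $n=5$, then $G=A/\mu_5$ embeds into one of $G_1,\dots,G_{16},G_{22}$.
\end{theorem}

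\begin{proof}
By Lemma~\ref{lem:small} we may assume $r\le3$. If $r=2$ or $3$, the weights of $B$ on $V^P$ do not form a single cycle, for then $r$ would divide $5$ by (a) and (b). So the cycle lengths are $(1)$, $(1,1)$, $(1,1,1)$ or $(1,2)$. As $B$ is faithful on $V^P$, the group $B/\mu_5$ embeds into $1$, $C_5$, $C_5^2$ or $C_{15}$ respectively.

If $P$ is cyclic, then (c) shows that $G$ embeds into $G_{11}$, $G_7$, $G_4$ or $G_{10}$ respectively. Assume that $P$ is not cyclic. Its weights generate its character group, so they do not all lie in one cyclic group.

Let $r=3$. A weight $\chi$ of $P$ of order at least $8$ would make $\chi,\chi^{-4}$ the only nontrivial weights. So $P\subset C_4^2$. By Lemma~\ref{lem:three}, $G$ embeds into $C_4^2\times C_5^2\subset G_3$.

Let $r\le2$. By Lemma~\ref{lem:signs}, applied to the $2$-torsion of $P$, we have $P\cong C_e\times C_f$ with $f\mid e$. Iterating Lemma~\ref{lem:weights}(1) gives:
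\begin{itemize}
\item[$(*)$] if two distinct weights of $P$ agree on a subgroup $P_0$, then $\dim V^{P_0}\ge2$.
\end{itemize}

Case 1) $e\le16$. We claim that $f\le4$, so that $G$ embeds into $G_6$. If not, the fourth powers of the characters of $P$ form a noncyclic $2$-group. Hence there are weights $\chi,\psi$ such that $\alpha=\chi^{-4}$ and $\beta=\psi^{-4}$ generate a noncyclic group. Here $\chi,\psi$ have order at least $8$ and $\alpha,\beta$ have order $2$ or $4$, so the five weights are $\chi,\psi,\alpha,\beta,1$. By $(*)$ one of the first four is trivial on $\ker(\alpha/\beta)$, and then both $\alpha$ and $\beta$ are. Thus $\alpha,\beta\in\langle\alpha/\beta\rangle$, a contradiction.

Case 2) $e\ge32$. Let $\chi$ be a weight of order $e$. The five weights are $\chi,\chi^{-4},\chi^{16},1$ and some $\psi\notin\langle\chi\rangle$. Hence $r=1$ and $G\cong P$. Comparing orders, the weight $\chi^{-64}$ is $1$, and the weight $\psi^{-4}$ is one of $\chi^{-4},\chi^{16},1$. So $\psi=\theta\eta$ with $\theta\in\{\chi,\chi^{-4},\chi^{16}\}$ and $\eta^4=1$. By $(*)$ some nontrivial weight is trivial on $\ker\eta$, and then $\chi^{16}$ is trivial there as well. Thus $1\ne\chi^{16}\in\langle\eta\rangle$. Since $\eta\notin\langle\chi\rangle$, we get $\chi^{16}=\eta^2$. Therefore $e=32$, $f=2$ and $G\cong G_{22}$.
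\end{proof}

\section{The cases where the largest constituent has dimension 2}\label{s:two}

{\it In this section and the next, $F$ is a smooth quintic form on $V=\C^5$, $\Gamma$ is a finite group with $\mu_5\subset\Gamma\subset\Aut(F)$, and $G=\Gamma/\mu_5$.}

Fix a decomposition of $V$ into irreducible $\Gamma$-modules, the \emph{constituents}, and assume that their largest dimension is $2$. For a two-dimensional constituent $W$, the image $H_W$ of $\Gamma$ in $\PGL(W)$ is dihedral, $A_4$, $S_4$ or $A_5$. We say that $W$ has \emph{odd type} if $H_W$ is dihedral and not a $2$-group.

\subsection{Constituents of odd type}

\begin{theorem}\label{thm:odd}
If all two-dimensional constituents have odd type, then $G$ embeds into one of $G_1,\dots,G_{16},G_{19},G_{20}$.
\end{theorem}

\begin{proof}
On each two-dimensional constituent $W$, the group $\Gamma'$ induces a cyclic subgroup of $\SL(W)$ which is not a $2$-group. So $\Gamma'$ is abelian. Its odd part $B$ is normal in $\Gamma$ and has two distinct, mutually inverse weights on each such $W$.

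Suppose that there is only one such $W$. Then $V=W\oplus V^B$. The group induced on $W$ is standard by Lemmas~\ref{lem:weights}(3) and~\ref{lem:loops}. The group induced on $V^B$ is abelian, hence standard by Lemma~\ref{lem:small}. So $\Gamma$ is standard.

Suppose that there are two. If the five weights of $B$ are distinct, then $\Gamma$ is standard by Lemma~\ref{lem:loops}. Otherwise the constituents are $\langle e_1,e_2\rangle$, $\langle e_3,e_4\rangle$, $\langle e_5\rangle$, where $e_1,\dots,e_5$ have weights $\alpha,\alpha^{-1},\alpha,\alpha^{-1},1$. An element of $\Gamma$ either fixes or inverts $\alpha$. So the diagonal subgroup $A$ has index $2$ in $\Gamma$, and the other elements permute the coordinate lines by $\sigma=(12)(34)$.

By Lemma~\ref{lem:weights}(1), $F$ contains $x_5^5$ and, for $i=1,3$, a monomial $x_i^4x_{j(i)}$ with $e_{j(i)}$ of weight $\alpha^{-4}\ne1$. It also contains their images under $\sigma$. The sum $S$ of these five terms of $F$ is $\Gamma$-invariant, and we rescale its coefficients to $1$. If $e_{j(1)}$ and $e_{j(3)}$ lie in different constituents, then $S$ is a sum of loops. Otherwise $j(1)=j(3)$, and we may assume that this index is $1$ or $2$. If it is $1$, then $S=T_2+T_2+K_1$. We are left with
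\[
S=x_1^4x_2+x_2^4x_1+x_3^4x_2+x_4^4x_1+x_5^5,\qquad\alpha^3=1.
\]

The elements of $A$ now have the form $\diag(t,t^{-4},at,bt^{-4},c)$ with $t^{15}=a^4=b^4=c^5=1$. So the $5$-part of $A$ is central in $\Gamma$ and has order at most $25$. The $3$-part has order $3$ and is inverted by $\Gamma\setminus A$. The $2$-part $P$ is cyclic by Lemma~\ref{lem:three}, of order at most $4$. Hence $G$ embeds into $C_5\times(C_3\rtimes Q)$, where $Q$ is a $2$-group and the kernel $P$ of its action on $C_3$ has index $2$.

If $Q$ is abelian, it is cyclic or equal to $P\times C_2$. Then $C_3\rtimes Q$ embeds into $C_8\times S_3$, and $G$ embeds into $G_{10}$. Otherwise $P\cong C_4$ and $Q$ is $Q_8$ or $D_8$, so $G$ embeds into $G_{19}$ or $G_{20}$.
\end{proof}

\subsection{Binary quartics}

We recall the action of the finite subgroups of $\PGL(2,\C)$ on binary quartics (see \cite{Kl84}). The space of quartics is irreducible under $A_5$. Under $\Omega$, and under its subgroup $A_4$, it is the sum of an irreducible space of dimension $3$ and the pencil
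\[
L_0=\langle y_1^4+y_2^4,\ y_1^2y_2^2\rangle.
\]
The orbits of $D_{2k}$ on $\P^1$ are one of size $2$, two of size $k$, and free orbits. So, up to scalars, $D_{2k}$ has only one semi-invariant quartic if $k>4$. The stabilizer $D_8\subset\Omega$ of $\{0,\infty\}$ has three, namely $y_1^2y_2^2$ and $y_1^4\pm y_2^4$.

\begin{theorem}\label{thm:even}
If a two-dimensional constituent $W$ does not have odd type, then $G$ embeds into $G_3$, $G_{17}$ or $G_{18}$.
\end{theorem}

\begin{proof}
{\it Step 1: a linear system of quartics.} The group $H=H_W$ contains $C_2^2$, whose generators lift to anticommuting matrices. So $\Gamma'$ has even order and contains an involution $z$. It has determinant $1$ on each constituent, so it is $-1$ on exactly one two-dimensional constituent and $1$ on all the others. Put $U=V^z$. Then $\dim U=3$ and $F|_U$ is smooth. An involution of $\SL(U)$ has the eigenvalue $-1$ twice, so $\Gamma'$ induces a group of odd order on $U$. On $W$ it induces a group of even order. Therefore $V=W\oplus U$.

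For $u\in U$ consider the quartic $w\mapsto dF_w(u)$ on $W$. These quartics form a $\Gamma$-module $L$ which is a quotient of $U$. By Lemma~\ref{lem:weights}(1) for $\langle z\rangle$, they have no common zero in $\P(W)$. Hence $\dim L\ge2$.

The constituents of $L$ have dimension at most $2$. So $H\not\cong A_5$, and $L=L_0$ in suitable coordinates if $H$ is $A_4$ or $S_4$. If $H$ is a dihedral $2$-group, then $\Gamma'$ induces a $2$-group on $W$ and a group of odd order on $U$, so it is trivial on $L$. Then $L$ is spanned by semi-invariants, and $|H|\le8$. In all cases we may choose coordinates with $H\subset\Omega$.

\smallskip
{\it Step 2: reduction to a subgroup of $\GL(W)$.} Let $J$ be the kernel of the action on $W$. It is trivial on $L$, so $\dim V^J\ge4$. By Lemma~\ref{lem:kernel}, $J$ is central of order $1$ or $5$. If $g\in\Gamma$ acts on $W$ by a scalar $\lambda$, it acts on $L$ by $\lambda^{-4}$, and Lemma~\ref{lem:weights}(2) for $U$ gives $\lambda^{20}=1$. Thus $\mu_5\times J$ is a central Sylow $5$-subgroup. By the Schur--Zassenhaus theorem,
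\[
\Gamma=\mu_5\times J\times R,\qquad G\cong J\times R.
\]
Here $R$ contains $z$ and is faithful on $W$. We regard it as a subgroup of $\GL(W)$; its scalars lie in $\mu_4$.

It follows that $\varepsilon=\det^2\colon R\to\C^*$ factors through $H$. An element of order $3$ has determinant $1$ on $V$ and on $U$, hence on $W$. So $\varepsilon$ takes values in $\{\pm1\}$. If $\varepsilon=1$, then $R\subset R_+$ and $G$ embeds into $G_{17}$. Assume $\varepsilon\ne1$. Then either $H=\Omega$ and $\varepsilon=\sgn$, or $H$ is a $2$-group.

\smallskip
{\it Step 3: $H=\Omega$.} Here $R\subset R_-=G_{18}$, and we must show $J=1$. The group $R$ contains $\lambda\diag(\xi_4,1)$ for some $\lambda\in\mu_4$. Multiplying by $z$ if necessary, we find $g\in R$ equal to $\diag(-1,\xi_4)$ or $\diag(-\xi_4,-1)$. Its eigenvalues on $L_0$ are $1$ and $-1$. If $J\ne1$, then $V^J\cong W\oplus L_0$. On this space $g$ has the eigenvalue $-1$ twice and the eigenvalue $1$ once, contrary to Lemma~\ref{lem:weights}(1).

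\smallskip
{\it Step 4: $H$ is a $2$-group.} If $|H|=4$, let $h\in R$ lift the nontrivial element of $\ker(\varepsilon\colon H\to\{\pm1\})$. In an eigenbasis, $h=\lambda\diag(-1,1)$ with $\lambda^4=1$.

If $|H|=8$, let $h=\lambda\diag(\xi_4,1)\in R$ lift an element of order $4$. Again $\lambda^4=1$. Indeed, otherwise $\lambda^4=-1$, and $h$ acts by $-1$ on $y_1^4\pm y_2^4$, while $R$ acts on $y_1^2y_2^2$ by $\varepsilon$. So all three semi-invariants have nontrivial characters. These factor through $H$, so have values $\pm1$. Two of the semi-invariants lie in $L$. As $R$ is not a union of two proper subgroups, some element acts by $-1$ on both. It has the eigenvalue $-1$ twice on $U$, which is impossible.

In both cases $R$ is monomial, and its diagonal elements lie in $\mu_4\langle h\rangle$, so their entries lie in $\mu_4$. An antidiagonal element of $R$ has a scalar square. After rescaling one basis vector, its entries also lie in $\mu_4$. Therefore $G$ embeds into $C_5\times(C_4\wr C_2)\subset G_3$.
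\end{proof}

\section{The cases where a constituent has dimension at least 3}\label{s:large}

The following is read off from the lists of Blichfeldt and Brauer. Its last assertion holds because the Schur multipliers of the six groups have order $2$ or $6$.

\begin{theorem}[\cite{Bl17}, \cite{Br67}; see {\cite[\S8.5]{Fe71}}]\label{thm:BB}
Let $E$ be a finite quasisimple subgroup of $\GL(n,\C)$ with $n\le5$. Then $E/Z(E)$ is one of $A_5$, $A_6$, $A_7$, $\PSL(2,7)$, $\PSL(2,11)$, $\PSp(4,3)$, and $|Z(E)|$ is prime to $5$.
\end{theorem}

Let $V=W\oplus U$ be a $\Gamma$-stable decomposition with $W$ irreducible of dimension $d\ge3$. Let $\bG$ and $J$ be the image and the kernel of $\Gamma\to\GL(W)$. By Lemma~\ref{lem:weights}(2), the group of scalars in $\bG$ is $\mu_5$. If $d=4$, the character of $\Gamma$ on $U$ is the only weight of $\Gamma$, so it has order $5$.

Let $\Phi\supset\mu_5$ be the Fitting subgroup of $\bG$, that is, its largest nilpotent normal subgroup. The three propositions below cover all possibilities for $\Phi$.

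\begin{proposition}\label{pp:evenfit}
If $|\Phi|$ is even, then $G$ embeds into $C_5\times S_4\subset G_{21}$.
\end{proposition}

\begin{proof}
The $2$-torsion $E$ of $Z(\Phi)$ is nontrivial and normal in $\bG$, so $W^E=0$. By Lemma~\ref{lem:signs}, $d=3$ and $E$ is the group of diagonal sign matrices of determinant $1$. Thus $\bG$ is monomial and transitive on the coordinate lines, and $E\subset\bG'$. The form $F|_W$ is $E$-invariant, and nonzero by Lemma~\ref{lem:weights}(4). So it equals $x_1x_2x_3(ax_1^2+bx_2^2+cx_3^2)$, with $abc\ne0$ by transitivity. After rescaling, $a=b=c=1$. The monomial matrices preserving this form are $\mu_5\times(E\rtimes S_3)$. Hence $\bG/\mu_5\subset S_4$.

Suppose $J\ne1$. Since $F|_W$ is singular, $V^J\ne W$, so $\dim V^J=4$. Then $U$ is a sum of two $\Gamma$-stable lines, and $\Gamma'$ is trivial on $U$. Thus $\Gamma'$ contains $\diag(-1,-1,1,1,1)$. By Lemma~\ref{lem:kernel}, $J$ is central of order $5$, and so $G\cong C_5\times\bG/\mu_5$.
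\end{proof}

\begin{proposition}\label{pp:scalarfit}
If $\Phi=\mu_5$, then $G$ embeds into $G_{21}$.
\end{proposition}

\begin{proof}
The generalized Fitting subgroup contains its centralizer \cite[\S31]{As00}. So $\bG$ has a component, that is, a subnormal quasisimple subgroup $E$. As $Z(E)\subset\Phi$, the group $E$ is one of the six simple groups of Theorem~\ref{thm:BB}. Lemma~\ref{lem:weights}(3) excludes those of order divisible by $7$ or $11$. The group $\PSp(4,3)$ contains $A_6$. A faithful representation of $A_6$ of degree at most $5$ is, up to an automorphism, the five-dimensional summand of the permutation representation. There $(1234)(56)$ has eigenvalues $1,-1,-1,\pm\xi_4$, contrary to Lemma~\ref{lem:weights}(1). Hence $E\cong A_5$.

The $E$-module $W$ has no irreducible submodule of dimension $3$. On such a submodule $F$ would be nonzero, and being of odd degree it would vanish on the fifteen $(-1)$-eigenplanes of the involutions. So $W$ has an irreducible $E$-submodule of dimension at least $4$, and the centralizer of $E$ in $\GL(W)$ is abelian. Distinct components commute, so $E$ is the only one and is normal. Then $W^E=0$, so $W$ is irreducible under $E$, and $\bG/\mu_5$ embeds into $\Aut(A_5)=S_5$.

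Since $d\ge4$, the group $J$ is central of order $1$ or $5$. A central extension of $A_5$ or $S_5$ by $C_5$ is a direct product, because their Schur multipliers and abelianizations are $2$-groups. So $G$ embeds into $C_5\times S_5$.
\end{proof}

\begin{proposition}\label{pp:oddfit}
If $|\Phi|$ is odd and $\Phi\ne\mu_5$, then $\Gamma$ is standard or $G$ embeds into $G_{23}$.
\end{proposition}

\begin{proof}
If $d\le4$, then $\Phi$ is abelian. Indeed, by Clifford's theorem a nonabelian Sylow $p$-subgroup of $\Phi$ would force $p=d=3$. It would be irreducible, and its center would contain a scalar of order $3$. For $d\le4$ let $A$ be the preimage of $\Phi$ in $\Gamma$. Its weights on $W$ form one $\Gamma$-orbit, whose size divides $d$ and exceeds $1$.

\smallskip
Case 1) $d=3$. The three weights of $A$ on $W$ have odd order, so their $(-4)$-th powers again form a $\Gamma$-orbit of three weights. No member of such an orbit occurs in the plane $U$. So Lemma~\ref{lem:loops} applies, and $\bG$ is standard.

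Suppose that $\Gamma$ is faithful on $U$. Having an irreducible representation of degree $3$, it has no abelian subgroup of index at most $2$. So its image in $\PGL(U)$ is $A_4$, $S_4$ or $A_5$, and $\bG/\mu_5$ is a quotient of this image. But $\Phi/\mu_5$ is a nontrivial normal subgroup of odd order and of index divisible by $3$, and no such quotient has one.

Hence the kernel of the action on $U$ is nontrivial, and its fixed space is $U$. So $F|_U$ is smooth. By Lemma~\ref{lem:small} the group induced on $U$ is standard, and therefore so is $\Gamma$.

\smallskip
Case 2) $d=4$. Here $A$ is abelian of odd order. If it has four weights on $W$, then all five weights are distinct, since $\Gamma$ fixes the one on $U$. Then $\Gamma$ is standard by Lemma~\ref{lem:loops}.

Otherwise $W=W_1\oplus W_2$ is a sum of two weight planes. Their stabilizer $\Gamma_1$ has index $2$ and is irreducible on each. The group $\Gamma_1'\subset\SL(W_1)\times\SL(W_2)$ is normal in $\Gamma$. If it had an involution, it would contain $-1_W$, since $(-1,1)$ and $(1,-1)$ are conjugate. This is impossible. So $\Gamma_1'$ has odd order, and its two projections are cyclic. It is thus abelian and normal, and lies in $A$. Then it acts on $W_1$ by scalars of odd order and determinant $1$, that is, trivially. This contradicts the irreducibility of $W_1$.

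\smallskip
Case 3) $d=5$. A nonscalar abelian normal subgroup of $\Gamma$ has odd order and five distinct weights. If one exists, $\Gamma$ is standard by Lemma~\ref{lem:loops}. Assume that there is none. Then $Z(\Phi)=\mu_5$, so $\Phi$ is a $5$-group. Choose a minimal normal subgroup $N=M/\mu_5$ of $G$ inside $\Phi/\mu_5$. Then $N$ is elementary abelian. The $5$-group $M$ is nonabelian, hence irreducible with center $\mu_5$.

The commutator is a nondegenerate $G$-invariant alternating form $N\times N\to\mu_5$. In particular, nonscalar elements of $M$ have trace zero. So representatives of the elements of $N$ are linearly independent in $\End(V)$. They span it by irreducibility, whence $N\cong\F_5^2$. An element of $\Gamma$ which acts trivially on $N$ induces an inner automorphism of $M$, by nondegeneracy, so it lies in $M$ by Schur's lemma. Thus $H=G/N$ is a subgroup of $\SL(2,5)$. It fixes no line of $N$, since the preimage of such a line would be a nonscalar abelian normal subgroup of $\Gamma$.

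We claim that a Sylow $2$-subgroup $Q$ of $\Gamma$, which maps isomorphically to one of $H$, is not $Q_8$. Suppose it is, and let $1\ne g\in Q$. Then $g$ fixes no nonzero vector of $N$. Computing the trace of conjugation by $g$ in the above basis of $\End(V)$ gives $|\tr g|^2=1$. The number $\tr g$ is real, so it is the multiplicity of the eigenvalue $1$ minus that of $-1$. This is nonnegative by Lemma~\ref{lem:weights}(1). Hence $\tr g=1$, and $\dim V^Q=(5+7)/8$, which is absurd.

So the image of $H$ in $\PSL(2,5)\cong A_5$ does not contain $C_2^2$, and lies in a subgroup $D_{10}$ or $S_3$. A subgroup $D_{10}$ fixes a line of $N$. Hence $H$ is conjugate to a subgroup of $D$. By the Schur--Zassenhaus theorem, $G\cong N\rtimes H$ embeds into $G_{23}$.
\end{proof}

\section{Invariant smooth quintics}\label{s:exist}

\begin{proposition}\label{pp:22}
Each of $G_1,\dots,G_{22}$ acts faithfully on a smooth quintic threefold.
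\end{proposition}

\begin{proof}
We use the quintics of Example~\ref{ex:main}.

(1)--(16) At a critical point of a standard form $S$, the equations $x_i\,\partial S/\partial x_i=0$ force all monomials of $S$ to vanish, because the matrix of exponents is invertible. So $x_i=0$ if $x_i^5$ occurs in $S$. For any other monomial $x_i^4x_k$ of $S$, the equation $\partial S/\partial x_k=0$ reduces to $x_i^4=0$.

\smallskip
(17), (18) The group $\mu_4Q_8$ fixes $q_+$ and $q_-$, and an element of order $3$ of the binary tetrahedral group multiplies them by $\xi_3$ and $\xi_3^2$ in some order \cite{Kl84}. To generate $R_+$ we add $\diag(\xi_8,\xi_8^{-1})$, which interchanges $q_+$ and $-q_-$. To generate $R_-$ we add $\diag(\xi_4,1)$, which interchanges $q_+$ and $q_-$. Let these groups act dually on $(u_1,u_2)$ and trivially on $u_3$, and let the factor $C_5$ of $G_{17}$ scale $u_3$. This gives faithful actions on $\{F_{17}=0\}$ and $\{F_{18}=0\}$.

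Consider a nonzero critical point $(y,u)$. The restrictions of both forms to $y=0$ are smooth, as $c$ is small, so $y\ne0$. Also $(u_1,u_2)\ne0$, since $q_+$ and $q_-$ have no common zero. So $y$ is a multiple root of the nonzero quartic $u_1q_+\mp u_2q_-\in L_0$. Such roots are vertices of the octahedron, and by symmetry we may assume $y_2=0$. Then $u_1=\pm u_2=t\ne0$. For $F_{17}$, the sum of the derivatives in $u_1$ and $u_2$ is $10t^4\ne0$. For $F_{18}$, their difference is $4ct^3u_3$; so $u_3=0$, and the derivative in $u_3$ is $ct^4\neq0$. Both are contradictions.

\smallskip
(19), (20) The groups are generated by
\[
\diag(\xi_3,\xi_3^2,\xi_3,\xi_3^2,1),\qquad\diag(1,1,\xi_4,-\xi_4,1),\qquad\diag(1,1,1,1,\xi_5)
\]
and $(x_1,\dots,x_5)\mapsto(x_2,x_1,x_4,\pm x_3,x_5)$. At a critical point $x_5=0$, and by Bertini's theorem the summands with coefficients $a,b,c$ vanish separately. Write $\partial_k$ for the derivative of the form in $x_k$. If $x_1x_2\ne0$, then $x_3\partial_3=x_4\partial_4=0$ gives $x_3=x_4=0$, contrary to the smoothness of $K_2$. If $x_1\ne0=x_2$, then $x_4=0$, next $\partial_4=0$ gives $x_3=0$, and then $\partial_2\ne0$. The case $x_2\ne0=x_1$ is symmetric. If $x_1=x_2=0$, then $\partial_1=\partial_2=0$ gives $x_3=x_4=0$.

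\smallskip
(21) The group permutes $x_1,\dots,x_5$ and scales $x_6$. A singular point has $x_6=0$ and $x_1^4=\dots=x_5^4\ne0$. But a sum of five fourth roots of unity is never zero.

\smallskip
(22) The group is generated by $\diag(\xi_{32},\xi_{32}^{-4},-1,1,\xi_{32}^4)$ and $\diag(1,1,1,1,-1)$. By Bertini's theorem all six monomials vanish at a critical point, so $x_4=x_2x_3=0$. Now $\partial_4=0$ gives $x_3=x_2x_5=0$, then $\partial_3=0$ gives $x_2=x_5=0$, and $\partial_2=0$ gives $x_1=0$.
\end{proof}

\begin{proposition}\label{pp:23}
The form $F_{23}$ is smooth, and $G_{23}$ acts faithfully on $\{F_{23}=0\}$.
\end{proposition}

\begin{proof}
Let $M$ be the Heisenberg group of order $125$, generated by $e_k\mapsto e_{k+1}$ and $e_k\mapsto\xi_5^ke_k$. Let $\rho$ be the permutation $e_k\mapsto e_{2k}$, of order $4$. Both preserve $F_0$, and $\rho$ normalizes $M$. Up to sign, $\gamma$ is the Fourier matrix $(\xi_5^{-jk}/\sqrt5)$ multiplied on both sides by $\diag(\xi_5^{k^2})$. So $\gamma$ is unitary and normalizes $M$. It is symmetric, so $\gamma^{-1}=\overline\gamma$. We have
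\[
(j^2-jk+k^2)+(k^2-kl+l^2)\equiv2(j+k+l)^2-(j^2-jl+l^2)\pmod 5
\]
and $\sum_k\xi_5^{2k^2}=-\sqrt5$. Hence $\gamma^2=\overline\gamma$, so $\gamma^3=1$. Since $2^2\equiv-1\pmod5$, we also have $\rho\gamma\rho^{-1}=\overline\gamma=\gamma^{-1}$.

Thus $\langle\gamma,\rho\rangle\cong C_3\rtimes C_4$, and $\Gamma=M\rtimes\langle\gamma,\rho\rangle$ preserves $F_{23}$. The group $\langle\gamma,\rho\rangle$ acts on $M/\mu_5\cong\F_5^2$ through $\SL(2,5)$. This action is faithful: $\rho^2$ acts by $-1$, and $\gamma$ acts nontrivially because it is not monomial. So $\Gamma/\mu_5\cong G_{23}$.

The entries of $\gamma$ lie in $\Lambda=\Z[\xi_5,1/5]$. We have $\Lambda/2\Lambda=\F_{16}$, and complex conjugation induces $a\mapsto a^4$ on this field. So every unitary matrix $u=(u_{jk})$ over $\Lambda$ satisfies
\[
F_0\circ u\equiv\sum_j\Bigl(\sum_k\overline{u_{jk}}\,x_k^4\Bigr)\Bigl(\sum_lu_{jl}x_l\Bigr)=F_0\pmod 2.
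\]
Therefore $F_{23}\equiv3F_0\equiv F_0\pmod2$. The form $F_0$ is smooth in characteristic $2$. So the resultant of the partial derivatives of $F_{23}$ is nonzero modulo $2$, hence nonzero.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

By Propositions~\ref{pp:22} and~\ref{pp:23}, every subgroup of one of $G_1,\dots,G_{23}$ acts faithfully on a smooth quintic threefold.

Conversely, let $G$ act faithfully on a smooth quintic threefold $\{F=0\}$. By \cite{MM63}, $G=\Gamma/\mu_5$ for a finite group $\Gamma\subset\Aut(F)$. Let $d$ be the largest dimension of an irreducible constituent of $\C^5$. For $d=1$ apply Theorem~\ref{thm:abelian}, for $d=2$ apply Theorems~\ref{thm:odd} and~\ref{thm:even}, and for $d\ge3$ apply Propositions~\ref{pp:evenfit}--\ref{pp:oddfit}. In each case $G$ embeds into one of $G_1,\dots,G_{23}$. This proves the first assertion of Theorem~\ref{thm:main}.

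For the second assertion put $N=\F_5^2$, on which $C_3\subset D$ acts irreducibly. Let $G\subset G_{23}$. If $3\nmid|G|$, then $G$ is conjugate into $N\rtimes\langle\rho\rangle\subset G_1$. If $3$ divides $|G|$, then $G\cap N$ is trivial or equal to $N$. In the first case $G$ embeds into $D\subset C_4\times S_3\subset G_2$. In the second, $G$ is $N\rtimes C_3$, $N\rtimes C_6$ or $G_{23}$, and $N\rtimes C_3$ embeds into $C_5\wr S_3\subset G_2$.

It remains to show that $N\rtimes C_6$ embeds into no $G_k$ with $k\le22$. A generator of $C_6$ acts on $N$ with eigenvalues of order $6$ in $\F_{25}^*$. The order of $G_k$ is divisible by $150$ only for $k=1,2,5,8,9,14,21$.

In $G_8$, $G_9$ and $G_{14}$, every element of order $3$ commutes with every element of order $5$, so these are excluded. In $G_{21}$, the group $N$ would be a Sylow subgroup and would contain the center, which is impossible. In $G_1$, $G_2$ and $G_5$, the group $N$ would meet the normal subgroup $C_5^4$, respectively $C_5^3$, and by irreducibility would lie in it. This normal subgroup is a quotient of a permutation module of degree at most $5$. A permutation of at most five letters has no eigenvalue of order $6$, so these three groups are excluded as well. \qed

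\begin{remark}\label{rmk:error}
Lemma 4.15 of \cite{OY19} implies that every group of order $50$ acting faithfully on a smooth quintic threefold lifts isomorphically to $\GL(5,\C)$. The proof of this case is omitted there, and the assertion fails. The group $M\langle\rho^2\rangle/\mu_5$ has order $50$ and acts on the Fermat quintic, but the two generators of $M/\mu_5$ have no commuting lifts. That lemma underlies the treatment of solvable groups in \cite[Section~8]{OY19}, and both missing groups contain this subgroup of order $50$.
\end{remark}

\end{document}
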